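# A short proof for caching with reserves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In caching with reserves, several agents share a cache of size $k$, which must always hold at least $k_i$ pages of agent $i$. Ibrahimpur, Purohit, Svitkina, Vee and Wang gave an $O(\log k)$-competitive fractional marking algorithm and rounded it to a polynomial-time randomized algorithm. We prove both results at once, using three elementary lemmas and no linear programming duality or rounding. Our algorithm keeps a move-to-front list and shuffles pages when they lose their marks. It takes $O(k)$ time per request and is $4(1+H_k)$-competitive against the fractional optimum.

## 1. Introduction

### The problem

A finite set $P$ of pages is partitioned into sets $P_1,\dots,P_m$, one for each agent. For $A\subseteq P$, write $A_i=A\cap P_i$. Agent $i$ has an integer reserve $k_i\ge0$. As in [6, 7], we assume
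$$k_0:=k-\sum_{i=1}^m k_i\ge1,$$
since a fully reserved cache splits into independent paging problems.

A cache $C\subseteq P$ is *feasible* if $|C|=k$ and $|C_i|\ge k_i$ for all $i$. An algorithm starts with a feasible cache $C^0$ and receives requests $p_1,\dots,p_T$ online. After request $t$, its cache must be feasible and contain $p_t$. Each fetch costs 1. The request sequence is fixed before the algorithm makes its random choices.

A *fractional schedule* is a sequence $x^0,\dots,x^T\in[0,1]^P$ in which $x^0$ is the indicator vector of $C^0$ and, for $t\ge1$,
$$x^t(P)\le k,\qquad x^t(P_i)\ge k_i\ \text{ for all } i,\qquad x^t_{p_t}=1.$$
Here $x(A)=\sum_{p\in A}x_p$. The cost of a schedule is its fetched mass $\sum_{t,p}(x^t_p-x^{t-1}_p)^+$. Let $\mathrm{OPT}$ be the minimum cost of a fractional schedule. It is at most the integral optimum. Letting the offline schedule choose its initial state changes $\mathrm{OPT}$ by at most $k$.

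A *marking algorithm*, integral or fractional, marks each requested page and keeps every marked page entirely in the cache. It erases marks only at the end of a phase, when no feasible cache contains both the marked pages and the new request.

### Previous results

For ordinary paging, the randomized marking algorithm of Fiat et al. [4] is $2H_k$-competitive, where $H_k=\sum_{j=1}^k1/j$. They also showed that no algorithm beats $H_k$.

Ibrahimpur et al. [6] introduced caching with reserves. They gave a $2\ln(k+1)$-competitive fractional primal-dual algorithm, which is not a marking algorithm, and a constant-factor rounding scheme that need not run in polynomial time. In [7] they proved two further theorems:

1. There is an $O(\log k)$-competitive fractional *marking* algorithm, even against the fractional optimum.
2. There is a *polynomial-time* $O(\log k)$-competitive randomized integral algorithm.

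Their proof of the first theorem combines invariants of a water-filling process, a logarithmic potential, and a two-stage dual fitting. For the second, they discretize the fractional solution and then maintain and repair $k^3$ integral caches. Their constants multiply out to $10\ln(k+1)$ and $120\ln(k+1)$, respectively.

The case of equal reserves had been studied earlier as *companion caching*. Mendel and Seiden [8] gave a marking algorithm for it whose ratio is a product of two logarithms. Buchbinder, Chen and Naor [2] obtained the optimal logarithmic ratio through the more general problem of matroid caching, of which caching with reserves is also an instance.

### What is new

**Theorem.** *There is a randomized online marking algorithm for caching with reserves that fetches only requested pages, takes $O(k)$ time per request, and satisfies*
$$\mathbb E[\mathrm{cost}]\le4(1+H_k)\,\mathrm{OPT}$$
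*on every request sequence. Its marginal probabilities form a deterministic online fractional marking algorithm with the same cost.*

The time bound counts word operations and draws of uniform integers from ranges of size at most $k$.

This contains both theorems of [7]. The new ingredients are the eviction rule and its analysis in Lemma 2. The algorithm is integral from the start, so nothing has to be rounded. Lemma 2 also treats all agents together, without tracking whose reserve constraints are tight.

The marking rule is that of [7], and a close variant appears in [8]. Lemma 3 replaces the dual fitting of [7] by a direct count. It is a version, for fractional schedules and unequal reserves, of a lower bound in [8]. Our way of filling the cache is the matroid greedy algorithm [3]. Random priorities have been used for ordinary paging in [1], and describing a cache by a list goes back to [5]. The conditioning step in Lemma 2 is a form of backwards analysis [9]. The proof below assumes no result from any of these papers.

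## 2. The algorithm

### A list determines a cache

Give each agent $i$ its own $k_i$ private slots, and add $k_0$ shared slots. Scan a list of all pages from front to back. Each page takes a free private slot of its owner if there is one, and otherwise a free shared slot. If neither is available, the page is left out.

Define the *excess* of a set $A$ by
$$\operatorname{ex}(A)=\sum_{i=1}^m(|A_i|-k_i)^+.$$
After scanning a prefix $A$, we have filled $\min(|A_i|,k_i)$ private slots of each agent $i$ and $\min(\operatorname{ex}(A),k_0)$ shared slots. **These numbers do not depend on the order within $A$.**

Say that $A$ *blocks* a page $p\in P_i\setminus A$ if it leaves no slot for $p$, that is, if
$$|A_i|\ge k_i\quad\text{and}\quad\operatorname{ex}(A)\ge k_0.$$
This condition is monotone in $A$. A page is cached exactly when the set of pages ahead of it does not block it.

Every superset of $C^0$ fills all the slots, so every list of all pages gives a feasible cache. A set $A$ is contained in some feasible cache exactly when $\operatorname{ex}(A)\le k_0$. In that case, all of $A$ is cached whenever $A$ is a prefix.

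**Lemma 1.** *Suppose that a page $p$ is moved to the front of the list.*

*(a) Afterwards $p$ is cached, and no other page has entered the cache. Thus nothing changes if $p$ was already cached, and otherwise exactly one page is evicted.*

*(b) Let $A$ be a prefix of the old list with $p\notin A$. A page of $A$ is evicted if and only if $A$ blocks $p$.*

*Proof.* (a) The empty set blocks nothing. For every page other than $p$, the set ahead of it can only grow. The cache always has size $k$.

(b) Let $a$ be the number of cached pages of $A$ before the move. After the move, $A\cup\{p\}$ is a prefix. The number of its cached pages does not depend on its order, so we may compute this number by scanning $p$ last. It is $a$ if $A$ blocks $p$, and $a+1$ otherwise. In the actual new cache, one of these pages is $p$. So $A$ has lost a cached page exactly when it blocks $p$. ∎

### Maintaining the list

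The list begins with the set $M$ of marked pages. The unmarked pages follow in *batches*, from newest to oldest. The algorithm always holds the cache determined by this list.

> **Reset.** Call agent $i$ *full* if $|M_i|\ge k_i$. Unmark the marked pages of all full agents. These pages, say $b$ of them, form a new batch. Label them with a uniformly random permutation of $1,\dots,b$. Place them directly behind the remaining marked pages, with larger labels nearer the front.
>
> **Start.** Put $C^0$ at the front and mark it. The other pages form the oldest batch, in a fixed order and without labels. Reset.
>
> **Request for $p$.** If $p\notin M$ and $M$ blocks $p$, reset. Then, in every case, move $p$ to the front and mark it.

A page leaves its batch and loses its label when it is marked. The other pages keep their labels.

We treat a reset as a separate event preceding the request that triggers it. After a reset, $\operatorname{ex}(M)=0$, so $M$ blocks nothing. Therefore:
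$$\text{when an unmarked page is served, } M \text{ does not block it.}\tag{1}$$
By induction, $\operatorname{ex}(M)\le k_0$ at all times. Hence marked pages are always cached, and this is a marking algorithm. A reset only permutes a fully cached prefix. It therefore leaves the cache unchanged and creates a batch of at most $k$ pages.

Just before every reset, including the initial one, $\operatorname{ex}(M)=k_0$. Equivalently,
$$\sum_{i\text{ full}}|M_i|+\sum_{i\text{ not full}}k_i=k.\tag{2}$$

The marks, the reset times and the membership of each batch depend only on the requests. Only the labels are random.

Call a request for an unmarked page $p$ *clean* if $p$ is blocked by the set of pages ahead of its whole batch. Otherwise call it *stale*. Requests to the unlabelled batch are clean, since all of $C^0$ is ahead of that batch. This classification is deterministic. Let $c$ be the number of clean requests.

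## 3. The cost of the algorithm

**Lemma 2.** $\mathbb E[\mathrm{cost}]\le(1+H_k)\,c$.

*Proof.* Requests for marked pages cost nothing, and clean requests cost at most $c$ in total. We show that stale requests cost at most $H_kc$ in expectation.

Write $\ell(p)$ for the label of $p$. Suppose that a stale request for $p$ misses and evicts $q$. The pages ahead of $p$ block it, but the pages ahead of its batch do not. By Lemma 1(b), $q$ lies in the same batch as $p$, and $\ell(p)<\ell(q)$. Say that this request *crosses* each integer $j$ with $\ell(p)\le j<\ell(q)$.

Fix $j\in\{1,\dots,k\}$, and count the uncached pages with label at most $j$, over all batches. This count starts at zero and is unchanged by resets and hits. A clean miss raises it by at most one. A stale miss lowers it by one if it crosses $j$, and otherwise leaves it unchanged. The count is never negative, so in every run
$$\text{at most } c \text{ stale requests cross } j.\tag{3}$$

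Now fix a stale request, for a page $p$. We claim that
$$\Pr[\text{it misses and }\ell(p)=j]=\frac1j\Pr[\text{it crosses }j].\tag{4}$$
If $p$'s batch originally had fewer than $j$ pages, both sides are zero. Otherwise, condition on the *set* $J$ of pages that received labels $1,\dots,j$ when this batch was created, including pages that have since left it. If $p\notin J$, neither event occurs.

Suppose that $p\in J$. Let $A$ consist of the pages ahead of $p$'s batch together with the current members of that batch outside $J$. Then $A$ is a prefix that does not contain $p$, and the set $A$ is determined by $J$.

- By Lemma 1(b), the request crosses $j$ if and only if $A$ blocks $p$.
- With conditional probability $1/j$, we have $\ell(p)=j$. In that case $A$ is exactly the set ahead of $p$, so the request misses if and only if $A$ blocks $p$.

Averaging over $J$ proves (4). Sum (4) over all stale requests and all $j$. By (3), the expected number of stale misses is at most $\sum_{j=1}^k c/j=H_kc$. ∎

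## 4. The cost of the optimum

**Lemma 3.** $c\le4\,\mathrm{OPT}$.

*Proof.* Let $x$ be an optimal fractional schedule. By postponing evictions, we may assume that $x^t(P)=k$ for all $t$. Explicitly, put $y^0=x^0$ and choose $y^t$ of total mass $k$ with $x^t\le y^t\le\max(x^t,y^{t-1})$ coordinatewise. Then $y$ is a schedule and $(y^t-y^{t-1})^+\le(x^t-x^{t-1})^+$, so we may replace $x$ by $y$. The total fetched mass and the total evicted mass now both equal $\mathrm{OPT}$.

Say that a reset occurs *at time $t$* if it follows exactly $t$ served requests. An *epoch* of agent $i$ runs from a reset at which $i$ is full to the next such reset, or to the end of the sequence. All agents are full at time 0, so each agent's epochs partition the steps $1,\dots,T$. During an epoch of $i$, the set $M_i$ consists of the pages of $i$ requested so far in that epoch.

For an epoch $e$ of agent $i$, let $\mathrm{In}_e$ and $\mathrm{Out}_e$ be the mass of pages of $i$ that $x$ fetches and evicts during $e$. Summing over the epochs of all agents gives
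$$\sum_e\mathrm{In}_e=\sum_e\mathrm{Out}_e=\mathrm{OPT}.$$

**Surplus at a reset.** Consider a reset at time $t$, and let $M$ be the marked set just before it. Define the nonnegative numbers
$$s_{i,t}=\begin{cases}x^t(P_i\setminus M_i)&\text{if } i \text{ is full},\\ x^t(P_i)-k_i&\text{otherwise.}\end{cases}$$
By (2) and $x^t(P)=k$,
$$\sum_i s_{i,t}=\sum_{i\text{ full}}\bigl(|M_i|-x^t(M_i)\bigr).$$
The right side is zero when $t=0$. When $t>0$, each full agent $i$ ends an epoch $e$ at time $t$. Every page of $M_i$ had $x$-value 1 at some time in $e$, so the term for $i$ is at most $\mathrm{Out}_e$. Summing over all resets gives
$$\sum_{i,t}s_{i,t}\le\mathrm{OPT}.\tag{5}$$

**Clean requests in an epoch.** Fix an epoch $e=(u,v]$ of agent $i$. Let $S$ be the set of pages of $i$ requested in $e$. Let $B$ be the set of pages of $i$ whose marks were erased at time $u$. Within $e$, only the first request for each page of $S$ can be clean.

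*Pages outside $B$.* Every page of $S$ reaches $x$-value 1 during $e$. So the number of clean requests for pages of $S\setminus B$ is at most
$$|S\setminus B|\le x^u(S\setminus B)+\mathrm{In}_e\le s_{i,u}+\mathrm{In}_e.\tag{6}$$

*Pages in $B$.* Suppose that $e$ contains a clean request for some $p\in B$. At that request, $p$ lies in the batch created at time $u$. Newer batches contain no pages of $i$. Since the pages ahead of $p$'s batch block it, at least $k_i$ pages of $S$ must already be marked. Hence $e$ contains at most $|S|-k_i$ such requests.

Moreover, by (1), the marked pages alone do not block $p$. So a newer batch exists. It was created at some time $t$ with $u<t<v$, when $i$ was not full. Every page of $S$ has $x$-value 1 at some time in $e$, either after $t$ or no later than $t$. Thus $|S|-x^t(S)\le\mathrm{In}_e+\mathrm{Out}_e$, and so
$$|S|-k_i\le s_{i,t}+\mathrm{In}_e+\mathrm{Out}_e.\tag{7}$$

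Add (6) over all epochs, and add (7) once for each epoch to which it applies. An epoch $(u,v]$ uses distinct times in $[u,v)$, so each $s_{i,t}$ appears at most once. By (5),
$$c\le\sum_{i,t}s_{i,t}+2\sum_e\mathrm{In}_e+\sum_e\mathrm{Out}_e\le4\,\mathrm{OPT}.\qquad∎$$

## 5. Proof of the theorem

Section 2 shows that the algorithm is feasible, is a marking algorithm, and fetches only requested pages. Lemmas 2 and 3 give the bound on its expected cost.

**Running time.** It suffices to store the $k$ cached pages in list order, with their marks. All marked pages are cached, so testing for a reset and performing one involve only stored pages.

To serve $p$, put it at the front and scan the resulting list of at most $k+1$ pages. Discard the page that finds no slot, if there is one. This agrees with scanning the full list, because by Lemma 1(a) none of the omitted pages would take a slot. Using counters for the owners of the stored pages, the test, the shuffle and the scan each take $O(k)$ time.

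**The fractional algorithm.** Let $z^t_p$ be the probability that $p$ is cached after request $t$. The vector $z^t$ is a deterministic function of $p_1,\dots,p_t$. It satisfies the capacity and reserve constraints because it is an average of feasible caches.

The marks and phases are deterministic, so $z^t_p=1$ for every marked page $p$, including $p_t$. By Lemma 1(a), only the coordinate of $p_t$ can increase at step $t$. Thus $z$ is an online fractional marking algorithm, and its cost is
$$\sum_{t=1}^T\bigl(1-z^{t-1}_{p_t}\bigr)=\mathbb E[\mathrm{cost}]\le4(1+H_k)\,\mathrm{OPT}.\qquad∎$$

**Remark.** As in [7], all the randomness can be drawn at the start. Equation (4) needs each batch's labelling to be uniform, but does not need different batches to be independent. One can therefore draw a single uniform permutation $\pi$ of $\{1,\dots,k\}$. Each batch of size $b$ is then enumerated in a deterministic order and labelled by the relative ranks of $\pi(1),\dots,\pi(b)$.
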